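\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\rbr}[1]{\left(#1\right)}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\UTV}{\mathrm{UTV}}
\newcommand{\DTV}{\mathrm{DTV}}
\newcommand{\V}{\mathrm{V}}

\title{\textbf{A short proof of the concentration of the truncated variation
of fractional Brownian motions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Bednorz and {\L}ochowski for the
deviations of the truncated variation of fractional Brownian motion (fBm) from
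its mean. The proof covers every Hurst index $H\in(0,1)$ and treats both tails
and the ordinary, upward and downward truncated variations at once. The
exponential moment of the truncated variation is bounded through its expectation
at a shifted truncation parameter, and convexity controls the effect of the
shift. The results we quote are the Pr\'ekopa--Leindler inequality and
Kolmogorov's continuity theorem.
\end{abstract}

\section{Introduction}

Let $f:[0,+\infty)\to\R$ be a continuous path and let $S,c>0$. The
\emph{truncated variation} of $f$ on $[0,S]$, with truncation parameter $c$, is
\[
\TV^c(f,S):=\sup_{n\gs1}\ \sup_{0\ls s_1<t_1\ls\dots\ls s_n<t_n\ls S}\
\sum_{i=1}^n\rbr{|f(t_i)-f(s_i)|-c}_+ .
\]
Replacing $|f(t_i)-f(s_i)|$ by $f(t_i)-f(s_i)$ or by $f(s_i)-f(t_i)$ gives the
\emph{upward} and \emph{downward} truncated variations $\UTV^c(f,S)$ and
$\DTV^c(f,S)$. By continuity, it makes no difference whether consecutive
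intervals may share an endpoint.

The number $\TV^c(f,S)$ is the least total variation of a path staying within
distance $c/2$ of $f$ on $[0,S]$, see \cite{L13}. It also measures how often $f$
crosses strips of width $c$, and in this role it appears in the study of level
crossings of fBm \cite{DLMP}. By fBm with Hurst index $H\in(0,1)$ we mean the
continuous centered Gaussian process $(W^H_t)_{t\gs0}$ with $W^H_0=0$ and
\[
\E\rbr{W^H_t-W^H_s}^2=|t-s|^{2H},\qquad s,t\gs0 .
\]

Bednorz and {\L}ochowski \cite{BL15} used chaining to show that the probability
of $\TV^c(W^H,S)$ exceeding $Sc^{1-1/H}(A_H+A_H'u)$ is at most a constant times
$\exp(-u^{2H})$. In \cite{BL25} they proved two-sided concentration around the
mean, of the optimal order for large deviations. For $c\ls S^H$ and
$T=Sc^{-1/H}$, a deviation of size $Sc^{1-1/H}v$ has probability at most a
constant times
\[
\exp\rbr{-B_HT\min\rbr{v^{1+2H},v^2}}\ \text{ if }H<\tfrac12,
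\qquad
\exp\rbr{-BT^{2-2H}v^2}\ \text{ if }H\gs\tfrac12 .
\]
These are the main results of \cite{BL25}, where they are then applied to
$1/H$-variations and local times. We reprove the concentration bounds and do not
revisit the applications.

The difficult case is $H<1/2$. The truncated variation is a supremum of Gaussian
variables, namely signed sums of $n$ increments minus $nc$, but their variances
are unbounded as $n$ grows. The proof in \cite{BL25} bounds the gradient of a
discretized functional in terms of the random number of intervals in an optimal
family. It then estimates the distribution of this number by a second Gaussian
concentration argument, and sums the resulting series in two regimes of the
Laplace parameter.

We do not need to study the optimal family. The variance of a sum of $n$
increments is at most an affine function $an+b$ of $n$, and the penalty $nc$ is
linear in $n$. In an exponential moment of order $\lambda$, the variance can
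therefore be absorbed by changing $c$ to $c-\lambda a$. The expected truncated
variation is convex in $c$, so the cost of this change is easy to bound.

The tool that absorbs the variance is Lemma \ref{lem:gauss} below, for which we
claim no novelty. It is a version, with arbitrary means, either sign of $\lambda$
and a worse constant, of Vitale's inequality \cite{V96}
\[
\E\exp\sup_t\rbr{X_t-\tfrac12\Var X_t}\ls\exp\E\sup_tX_t
\]
for centered Gaussian processes. Its proof is Maurey's argument for the Gaussian
property $(\tau)$, see \cite{M91}. What we add is the shift of the truncation
parameter and the use of convexity.

Section \ref{sec:conc} contains the theorems and their proofs. The Appendix
proves two elementary estimates, of the expectation and of the variances. Both
have counterparts in \cite{BL25}, but no result of that paper is used.

\medskip\noindent
{\bf Notation}. We write $(x)_+=\max(x,0)$, and $|\cdot|$ and
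$\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product. Constants
with the subscript $H$ are positive and depend on $H$ only. The symbol $\V$ stands
for any one of $\TV$, $\UTV$, $\DTV$.

\section{Concentration of the truncated variation of fractional Brownian motion}
\label{sec:conc}

\subsection{Main results}

\begin{theo}\label{th:1}
Let $H\in(0,1/2)$. There is a constant $B_H>0$ such that for
$\V\in\{\TV,\UTV,\DTV\}$, $S>0$, $c\in(0,S^H]$ and $u>0$,
\[
\P\rbr{\left|\V^c(W^H,S)-\E\V^c(W^H,S)\right|>u}
\ls2\exp\rbr{-B_HS^{-1}c^{\frac1H-2}u^{1+2H}\min\rbr{Sc^{1-\frac1H},u}^{1-2H}}.
\]
In terms of $v>0$ given by $u=Sc^{1-1/H}v$, the right side equals
\[
2\exp\rbr{-B_HSc^{-1/H}\min\rbr{v^{1+2H},v^2}}.
\]
\end{theo}

\begin{theo}\label{th:2}
Let $H\in[1/2,1)$. For $\V\in\{\TV,\UTV,\DTV\}$, $S>0$, $c\in(0,S^H]$ and $u>0$,
\[
\P\rbr{\left|\V^c(W^H,S)-\E\V^c(W^H,S)\right|>u}\ls2\exp\rbr{-\tfrac14S^{-2H}u^2}.
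\]
In terms of $v>0$ given by $u=Sc^{1-1/H}v$, the right side equals
\[
2\exp\rbr{-\tfrac14\rbr{Sc^{-1/H}}^{2-2H}v^2}.
\]
\end{theo}

\begin{rema}\upshape
Theorem \ref{th:1} contains Theorems 2.1 and 2.2 of \cite{BL25}, where the factors
in front of the exponential are bounded by $36$ and $18$. Theorem \ref{th:2}
contains Theorems 2.3 and 2.4 of \cite{BL25}, where these factors are bounded by
$4$ and $2$ and the constant in the exponent is at least $2/\pi^2$; note that
$1/4>2/\pi^2$. For $v\gs1$ both exponents are optimal up to factors depending on
$H$, see Remark \ref{rem:opt}.
\end{rema}

\subsection{Proofs of Theorems \ref{th:1} and \ref{th:2}}

We use the Pr\'ekopa--Leindler inequality \cite{Le72,P73} in the following form.
If $f_1,f_2,h:\R^d\to[0,+\infty)$ are integrable and
$f_1(x)f_2(y)\ls h((x+y)/2)^2$ for all $x,y\in\R^d$, then
$\int f_1\int f_2\ls(\int h)^2$.

\begin{lema}\label{lem:gauss}
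Let $(Y_j)$ be a non-empty countable family of jointly Gaussian variables with
arbitrary means, let $w_j\gs\Var Y_j$ be real numbers and let $\lambda\in\R$. Then
\[
\log\E\exp\Big(\lambda\sup_jY_j\Big)\ls\lambda\,\E\sup_j\rbr{Y_j+\lambda w_j},
\]
provided that both suprema are integrable.
\end{lema}
{\bf Proof.} By Fatou's lemma on the left and monotone convergence on the right,
we may assume that the family is finite. Write $Y_j=\mu_j+\langle z_j,g\rangle$,
where $|z_j|^2\ls w_j$ and $g$ is a standard normal vector in $\R^d$, with density
$\varphi$. Put
\[
F(x)=\lambda\max_j\rbr{\mu_j+\langle z_j,x\rangle},\qquad
G(y)=\lambda\max_j\rbr{\mu_j+\langle z_j,y\rangle+\lambda w_j}.
\]
Since $\lambda\langle z_j,x-y\rangle\ls\lambda^2w_j+|x-y|^2/4$, for every $j$ we have
\[
\lambda\rbr{\mu_j+\langle z_j,x\rangle}
\ls\lambda\rbr{\mu_j+\langle z_j,y\rangle+\lambda w_j}+|x-y|^2/4 .
\]
Taking the maximum over $j$ if $\lambda\gs0$, and the minimum if $\lambda<0$, gives
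$F(x)\ls G(y)+|x-y|^2/4$. Hence
\[
e^{F(x)}\varphi(x)\cdot e^{-G(y)}\varphi(y)
\ls e^{|x-y|^2/4}\varphi(x)\varphi(y)=\varphi\rbr{\frac{x+y}2}^2 .
\]
The Pr\'ekopa--Leindler inequality yields $\E e^{F(g)}\,\E e^{-G(g)}\ls1$, and
Jensen's inequality then gives $\E e^{F(g)}\ls e^{\E G(g)}$.
\hfill$\blacksquare$

\medskip
Put $T:=Sc^{-1/H}\gs1$. By self-similarity, $\V^c(W^H,S)$ has the same law as
$c\,\V^1(W^H,T)$, and $Sc^{1-1/H}v=c\,Tv$. Thus, with
\[
V_r:=\V^r(W^H,T),\qquad m(r):=\E V_r\qquad(r>0),
\]
the probability in both theorems equals $\P(|V_1-m(1)|>Tv)$.

Let $\Pi$ denote a family of $n(\Pi)\gs0$ non-overlapping intervals
$[s_i,t_i]\subset[0,T]$ with signs $\varepsilon_i\in\{-1,1\}$. The signs are
arbitrary for $\TV$, all $+1$ for $\UTV$, and all $-1$ for $\DTV$. Then
\begin{equation}\label{eq:sup}
V_r=\sup_\Pi\rbr{X_\Pi-r\,n(\Pi)},\qquad\text{where}\quad
X_\Pi:=\sum_{i=1}^{n(\Pi)}\varepsilon_i\rbr{W^H_{t_i}-W^H_{s_i}} .
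\end{equation}
By continuity we may take all endpoints to be rational multiples of $T$, so that
the supremum is countable. Formula \eqref{eq:sup} shows that $m$ is non-negative,
non-increasing and convex. The Appendix gives
\begin{equation}\label{eq:mean}
m(1/2)\ls C_HT .
\end{equation}

The next lemma is the main step.

\begin{lema}\label{lem:shift}
Let $a,b\gs0$ be such that $\Var X_\Pi\ls a\,n(\Pi)+b$ for all $\Pi$. Then for every
real $\lambda$ with $\lambda a\ls1/2$,
\[
\log\E e^{\lambda(V_1-m(1))}\ls\lambda^2\rbr{2aC_HT+b}.
\]
\end{lema}
{\bf Proof.} Take $Y_\Pi=X_\Pi-n(\Pi)$ and $w_\Pi=a\,n(\Pi)+b$. By \eqref{eq:sup},
\[
\sup_\Pi Y_\Pi=V_1,\qquad
\sup_\Pi\rbr{Y_\Pi+\lambda w_\Pi}=V_{1-\lambda a}+\lambda b .
\]
Both are integrable by \eqref{eq:mean}, because $1-\lambda a\gs1/2$. Lemma
\ref{lem:gauss} gives
\[
\log\E e^{\lambda(V_1-m(1))}\ls\lambda\rbr{m(1-\lambda a)-m(1)}+\lambda^2b .
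\]
By convexity and \eqref{eq:mean}, for $r\gs1/2$, $r\ne1$,
\[
\frac{m(r)-m(1)}{r-1}\gs\frac{m(1/2)-m(1)}{-1/2}\gs-2C_HT .
\]
Taking $r=1-\lambda a$ we get $\lambda(m(1-\lambda a)-m(1))\ls2\lambda^2aC_HT$,
which is trivially true also when $\lambda a=0$.
\hfill$\blacksquare$

\subsubsection{The case $H\in(0,1/2)$}

{\bf Proof of Theorem \ref{th:1}.} Let $\ell:=\min(1,1/v)$ and $K_H:=4C_H+2$. By
\eqref{eq:var1} in the Appendix, Lemma \ref{lem:shift} applies with
$a=2\ell^{2H}$ and $b=2T\ell^{2H-1}$. Since $\ell\ls1$, we have
$2aC_HT+b\ls K_HT\ell^{2H-1}$. Choose
\[
\theta:=\frac{v\,\ell^{1-2H}}{2K_H},\qquad\text{so that}\qquad
\theta a=\frac{v\ell}{K_H}\ls\frac12 .
\]
Markov's inequality and Lemma \ref{lem:shift} with $\lambda=\pm\theta$ give
\[
\P\rbr{|V_1-m(1)|>Tv}\ls2\exp\rbr{-\theta Tv+K_HT\ell^{2H-1}\theta^2}
=2\exp\rbr{-\frac{Tv^2\ell^{1-2H}}{4K_H}}.
\]
As $v^2\ell^{1-2H}=\min(v^{1+2H},v^2)$, this is the claim with $B_H=1/(4K_H)$.
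\hfill$\blacksquare$

\subsubsection{The case $H\in[1/2,1)$}

{\bf Proof of Theorem \ref{th:2}.} By \eqref{eq:var2} in the Appendix, Lemma
\ref{lem:shift} applies with $a=0$ and $b=T^{2H}$. No shift occurs, and the lemma
is just the usual Gaussian concentration. Taking $\lambda=\pm\theta$ with
$\theta:=T^{1-2H}v/2$, we get
\[
\P\rbr{|V_1-m(1)|>Tv}\ls2\exp\rbr{-\theta Tv+T^{2H}\theta^2}
=2\exp\rbr{-\tfrac14T^{2-2H}v^2}.
\]
\hfill$\blacksquare$

\begin{rema}\label{rem:opt}\upshape
The optimality of the exponents for $v\gs1$, noted in \cite{BL25}, is not needed
above, but it also has a short proof. If $n(\Pi)\ls2Tv$, then \eqref{eq:sup} and
\eqref{eq:mean} give
\[
\P\rbr{V_1-m(1)>Tv}\gs\P\rbr{X_\Pi>(C_H+3)Tv}.
\]
For $H\gs1/2$ take the single interval $[0,T]$, so that $\Var X_\Pi=T^{2H}$. For
$H<1/2$ divide $[0,T]$ into $n=\lceil Tv\rceil$ equal intervals. Averaged over all
choices of signs, the variance of the signed sum of the $n$ increments is
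$n^{1-2H}T^{2H}\gs Tv^{1-2H}$. Fix a choice attaining at least this average. The
intervals of one of the two signs then form a family with
$\Var X_\Pi\gs Tv^{1-2H}/4$, and their common sign may be chosen freely. A standard
normal variable exceeds $x\gs1$ with probability at least $e^{-Dx^2}$, where $D$ is
universal. So the probability above is at least $\exp(-D_HT^{2-2H}v^2)$ in the first
case and $\exp(-D_HTv^{1+2H})$ in the second.
\end{rema}

\section*{Appendix}

\subsection*{Estimate of the expectation}

We prove \eqref{eq:mean}. The use of H\"older continuity for this purpose comes from
\cite[Lemma 2.8]{DLMP}. Let $p:=3/H$ and
\[
R_j:=\sup_{j-1\ls s<t\ls j}\frac{|W^H_t-W^H_s|^p}{t-s},\qquad j=1,2,\ldots
\]
These variables have the same law. Kolmogorov's theorem
\cite[Ch.~I, Theorem 2.1]{RY} states that if a continuous process $Z$ on $[0,1]$
satisfies $\E|Z_t-Z_s|^p\ls A|t-s|^{1+\eta}$ with $\eta>0$, then its H\"older
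seminorm of any order smaller than $\eta/p$ has a finite $p$-th moment. For $W^H$
this applies with $\eta=2$, and the order $1/p$ gives $\E R_1<\infty$.

Given $\Pi$, cut its intervals at the integers in $(0,T)$. This produces at most
$n(\Pi)+T$ non-overlapping pieces $[s,t]$, each contained in some $[j-1,j]$ with
$j\ls\lceil T\rceil$. Since $x-1/2\ls(2x)^p$ for $x\gs0$, summing over the pieces gives
\[
X_\Pi-\frac{n(\Pi)}2
\ls\frac T2+\sum_{[s,t]}\rbr{|W^H_t-W^H_s|-\frac12}
\ls\frac T2+2^p\sum_{j=1}^{\lceil T\rceil}R_j .
\]
Take the supremum over $\Pi$ and then the expectation. As $\lceil T\rceil\ls2T$, we
obtain \eqref{eq:mean} with $C_H=1/2+2^{p+1}\E R_1$.

\subsection*{Variance of sums of increments}

For $s<t\ls s'<t'$ we have
\[
\E\rbr{W^H_t-W^H_s}\rbr{W^H_{t'}-W^H_{s'}}=\tfrac12\rbr{\psi(t')-\psi(s')},
\qquad\psi(x):=(x-s)^{2H}-(x-t)^{2H}.
\]
On $[t,+\infty)$ the function $\psi$ is non-increasing if $H<1/2$ and non-decreasing
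if $H\gs1/2$. Increments over non-overlapping intervals thus have non-positive
covariance in the first case and non-negative covariance in the second.

\subsubsection*{The case $0<H<1/2$}

Write $X_\Pi=\Sigma_+-\Sigma_-$, where $\Sigma_\pm$ is the sum of the increments over
the intervals with sign $\pm1$. Then
\[
\Var X_\Pi\ls2\Var\Sigma_++2\Var\Sigma_-\ls2\sum_{i=1}^{n(\Pi)}(t_i-s_i)^{2H}.
\]
For $x,\ell>0$ we have $x^{2H}\ls\ell^{2H}+\ell^{2H-1}x$, as one sees by considering
$x\ls\ell$ and $x>\ell$. Hence, for every $\ell>0$,
\begin{equation}\label{eq:var1}
\Var X_\Pi\ls2\ell^{2H}n(\Pi)+2T\ell^{2H-1}.
\end{equation}

\subsubsection*{The case $1/2\ls H<1$}

All covariances are non-negative. The variance therefore does not decrease when we
change all signs to $+1$, nor when we then add the increments over the gaps between
the intervals of $\Pi$. This gives
\begin{equation}\label{eq:var2}
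\Var X_\Pi\ls\Var W^H_T=T^{2H}.
\end{equation}

\end{document}
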